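\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{framed}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{setting}[thm]{Setting}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
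\newcommand{\val}{\operatorname{val}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\indiq}{{\mathbf 1}}

\begin{document}

\title[Zero-sum stochastic games]{Zero-sum stochastic games: on the convergence of optimistic policy iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study optimistic policy iteration in finite discounted zero-sum stochastic games. Both players are greedy
with respect to a common table, which moves by small steps towards an unbiased estimate of their payoff.
We prove almost sure convergence for every discount factor when the estimates have a bounded density with
full support, as in Monte-Carlo self-play with Gaussian rewards. Without this condition, convergence holds in all
games if and only if the discount factor is at most $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

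In a zero-sum stochastic game, two players, Max and Min, observe a state and simultaneously choose one
action each. The state and the two actions determine the law of the next state and of a reward paid by Min to Max.
Rewards are discounted by a factor $\gamma\in[0,1)$. When states and actions are finitely many,
Shapley \cite{sh} showed that the game has a value, which is the fixed point of a contraction $T$.

\vip

Policy iteration has two classical extensions to such games. That of Hoffman-Karp \cite{hk} converges, but solves
a whole Markov decision process (MDP) at each iteration. That of Pollatschek and Avi-Itzhak \cite{pa}, often called
{\it naive policy iteration}, improves both strategies at once and then evaluates the resulting pair. It is Newton's
method for the equation $x=Tx$, and it is the scheme underlying self-play. Van der Wal \cite{vdw} showed that it may
cycle, see also Condon \cite{co}. Filar-Tolwinski \cite{ft} proposed to damp it with a line search.
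Their convergence proof has a gap, pointed out by P\'erolat et al. \cite{pp}, and their theorem was disproved by
Badger-Huang-Petrik \cite{bhp}, who write that ``it is unclear how one may rectify the non-differentiability to ensure
Newton's method's convergence''. Winnicki-Srikant \cite{ws} describe the convergence of naive policy iteration for
a broad class of models as a question open since 1969.

\vip

With one player, there is another way to damp policy iteration. In {\it optimistic policy iteration}, one simulates
the greedy policy and moves the table of values towards the observed returns, with a vanishing learning rate.
Tsitsiklis \cite{t} proved its convergence in every discounted MDP, when all the states are updated equally often.
His proof uses that $T$ is a maximum of affine maps, which is no longer true with two players.
The present paper determines what remains of this theorem for games. The answer depends on the noise.

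\vip

\noindent $\bullet$ If the returns have a bounded density with full support, the algorithm converges almost surely, in every game
and for every $\gamma\in[0,1)$, see Theorem \ref{main}. This covers Monte-Carlo self-play when the rewards carry a Gaussian noise.
It also shows that in any game, damped naive policy iteration becomes globally convergent once an arbitrarily small Gaussian
perturbation is added to each evaluation.

\vip

\noindent $\bullet$ If $\gamma\leq 1/2$, the algorithm converges whatever the noise, and in particular with exact evaluations,
see Theorem \ref{half}. For the undamped method, the corresponding threshold is $1/3$, see Remark \ref{third}.

\vip

\noindent $\bullet$ For every $\gamma>1/2$, there is a game in which the algorithm gets stuck away from the value, with exact
evaluations as well as with Monte-Carlo returns, see Proposition \ref{ce}. A small bounded noise does not help.

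\vip

The convergent variants of naive policy iteration that we know of all change its improvement or its evaluation step.
Bertsekas \cite{b} alternates the players and stores additional tables, and Brahma-Bai-Do-Doan \cite{bbdd} treat
stochastic versions of his method. Winnicki-Srikant \cite{ws} use a lookahead whose depth grows as $\gamma\to1$.
Badger-Huang-Petrik \cite{bhp} fall back on value iteration when the residual does not decrease enough.
Y. Li \cite{yli} solves regularized matrix games. The algorithm studied here uses one table and the plain greedy strategies.

\vip

For one player and general state-dependent learning rates, Delattre-Fournier \cite{df} prove convergence when $\gamma<1/2$,
through an approximate contraction. Theorem \ref{half} also rests on an estimate of this type. Theirs uses that no policy
does better than the optimal one. Ours has to do without this inequality, and bears on the residual $x-Tx$.

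\vip

Let us explain the difficulty in Theorem \ref{main}. Where $T$ is smooth, the mean dynamics is the continuous Newton method,
see Smale \cite{sm}, along which the residual decays like $e^{-t}$. But the discrete scheme may be captured by a kink of $T$,
at a distance of the order of the learning rate. The limiting differential inclusion then has spurious rest points, so that it
cannot be used to prove convergence. We instead zoom in, and obtain a random walk driven by the Newton field of a semialgebraic map.
We show that this walk cannot be captured, by induction on the number of directions in which the map is affine.
The induction is in the spirit of Federer's dimension reduction \cite{fe} and of the analysis of random walks in an orthant
face by face, see Fayolle-Malyshev-Menshikov \cite{fmm}. The use of a density to avoid points of non-differentiability
appears in Bianchi-Hachem-Schechtman \cite{bihs}. A capture of the rescaled iterates by a cycle, as in our counter-example,
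was obtained for the subgradient method by J. Li \cite{jli}.

\vip

Our proof of Theorem \ref{main} uses compactness and gives no rate. When the noise is very small, leaving a kink may take a very long time.

\subsection*{Plan of the paper}
Section \ref{nr} contains the model, the algorithm and the statements. In Section \ref{scontr}, we establish a contraction
estimate and deduce Theorem \ref{half}. Section \ref{ssa} collects some properties of semialgebraic maps. They are used in
Section \ref{swalk} to prove a general result on random walks, from which we derive Theorem \ref{main} in Section \ref{smain}.
The counter-examples are built in Section \ref{sce}. Appendix \ref{app} gives short proofs of the standard facts that we use.

\section{Notation and results}\label{nr}

We write $|\cdot|$ for the max norm and $\Leb$ for the Lebesgue measure. All probability spaces are standard and all $\sigma$-fields
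are countably generated, and we always take regular versions of conditional laws.

\subsection{The model}

\begin{setting}\label{set}
We are given a finite set $\cS$ of states and, for $s\in\cS$, finite sets $\cA_s$ and $\cB_s$ of actions for Max and Min,
all non-empty. Let $\cZ=\{(s,a,b): s\in\cS,a\in\cA_s,b\in\cB_s\}$. For $z\in\cZ$, $P(z,\cdot)$ is a probability on $\cS$.
For $z\in\cZ$ and $s'\in\cS$, $\rho(z,s',\cdot)$ is a probability on $\rr$ with a finite second moment, and
$$
r(z)=\sum_{s'\in\cS}P(z,s')\int_\rr u\,\rho(z,s',\dd u).
$$
The discount factor $\gamma$ belongs to $[0,1)$.
\end{setting}

A {\it profile} $\pi=(\mu,\nu)$ consists of probabilities $\mu_s$ on $\cA_s$ and $\nu_s$ on $\cB_s$, for all $s\in\cS$.
In a play of $\pi$, at stage $t$ and in state $S_t$, the actions $A_t\sim\mu_{S_t}$ and $B_t\sim\nu_{S_t}$ are drawn independently.
With $Z_t=(S_t,A_t,B_t)$, one next draws $S_{t+1}\sim P(Z_t,\cdot)$ and the reward $R_{t+1}\sim\rho(Z_t,S_{t+1},\cdot)$.
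The {\it return} of the play is $\sum_{t\geq0}\gamma^tR_{t+1}$. Its mean is denoted by $V_\pi(s)$ when the play starts from
$S_0=s$, and by $Q_\pi(z)$ when it starts from $Z_0=z$.

\subsection{Tables and greedy profiles}

We treat together the state version and the state/action version of the algorithm. A {\it table} is an element $x$ of
$\rr^\cY\simeq\rr^d$, where either $\cY=\cS$ or $\cY=\cZ$, and $d$ is the cardinality of $\cY$. For each $s\in\cS$, a table defines
a matrix game $\Gamma_s(x)$ on $\cA_s\times\cB_s$, whose value is denoted by $\val\Gamma_s(x)$. If $\cY=\cS$, we set
$$
\Gamma_s(x)_{a,b}=r(s,a,b)+\gamma\sum_{s'}P((s,a,b),s')x(s')\qquad\hbox{and}\qquad Tx(s)=\val\Gamma_s(x).
$$
If $\cY=\cZ$, we set
$$
\Gamma_s(x)_{a,b}=x(s,a,b)\qquad\hbox{and}\qquad Tx(z)=r(z)+\gamma\sum_{s'}P(z,s')\val\Gamma_{s'}(x).
$$
The {\it residual} of $x$ is
$$
\Phi(x)=x-Tx.
$$
A profile $\pi=(\mu,\nu)$ is {\it greedy} for $x$, and we write $\pi\in\cG(x)$, if $(\mu_s,\nu_s)$ is a pair of optimal strategies
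of $\Gamma_s(x)$ for every $s$.

\vip

Replacing $\val\Gamma_s(x)$ by $\mu_s^\top\Gamma_s(x)\nu_s$ in the definition of $T$ gives an affine map $T_\pi$. Its linear part
$K_\pi$ is $\gamma$ times a stochastic matrix. Its fixed point $x_\pi$ is $V_\pi$ if $\cY=\cS$ and $Q_\pi$ if $\cY=\cZ$.
Point (i) below is due to Shapley \cite{sh}. The other points are standard and are checked in Appendix \ref{app}.

\begin{thm}\label{known}
(i) The map $T$ is $\gamma$-Lipschitz. Its fixed point $x^*$ is the value $V^*$ of the game if $\cY=\cS$, and $r+\gamma PV^*$ if $\cY=\cZ$.
In particular, $(1-\gamma)|x-x^*|\leq|\Phi(x)|\leq2|x-x^*|$.

\vip
(ii) If $\pi=(\mu,\nu)\in\cG(x)$, then
\begin{equation}\label{newton}
x_\pi-x=-(\Id-K_\pi)^{-1}\Phi(x),
\end{equation}
and each of $\mu$ and $\nu$ guarantees $V^*$ up to $2|\Phi(x)|/(1-\gamma)$ against any opponent.

\vip
(iii) If $t\mapsto x(t)$ is locally Lipschitz, then for a.e. $t$, it holds that $\frac{\dd}{\dd t}\Phi(x(t))=(\Id-K_\pi)\dot x(t)$
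for all $\pi\in\cG(x(t))$.

\vip
(iv) There is a Lebesgue-null Borel set $\cN\subset\rr^d$ such that for all $x\notin\cN$, $\Phi$ is differentiable at $x$ and
$D\Phi(x)=\Id-K_\pi$ for all $\pi\in\cG(x)$.
\end{thm}

\subsection{The algorithm}

\begin{oframed}
\centerline{Algorithm 1 (optimistic policy iteration)}
\vip\vip
\noindent Fix a table $x_0$ and an i.i.d. sequence $(I_k)_{k\geq0}$ of random subsets of $\cY$, such that
$p_y=\PP(y\in I_0)>0$ for all $y\in\cY$. At iteration $k\geq0$, the table $x_k$ being known, do the following.

\vip
\noindent 1. Select a profile $\pi_k\in\cG(x_k)$ and some learning rates $\alpha_k(y)\in[0,1]$, $y\in\cY$. Let $\cF_k$ be the $\sigma$-field
generated by these choices and by the previous iterations.

\vip
\noindent 2. Produce some estimates $G_k(y)$, $y\in\cY$, such that, for some constant $C_0$,
$$
\E[G_k(y)|\cF_k]=x_{\pi_k}(y)\qquad\hbox{and}\qquad\E[G_k(y)^2|\cF_k]\leq C_0.
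$$

\noindent 3. The set $I_k$ being independent of $\cF_k\lor\sigma(G_k)$, put
\begin{equation}\label{algo}
x_{k+1}(y)=x_k(y)+\alpha_k(y)\indiq_{\{y\in I_k\}}\big(G_k(y)-x_k(y)\big),\qquad y\in\cY.
\end{equation}
\end{oframed}

Only the estimates $G_k(y)$ with $y\in I_k$ need to be computed. In {\it Monte-Carlo self-play}, the $G_k(y)$ are the returns of
independent plays of $\pi_k$ started from $y$. When $\cY=\cZ$, this requires no knowledge of the model. With {\it exact evaluation},
$G_k=x_{\pi_k}$. If moreover $I_k=\cY$ and $\alpha_k(y)=1$, we recover naive policy iteration, and \eqref{newton} is the Newton step.

\begin{assumption}\label{rates}
There is a deterministic non-increasing sequence $(\alpha_k)_{k\geq0}$ of positive numbers such that $\sum_k\alpha_k=\infty$,
$\sum_k\alpha_k^2<\infty$ and a.s., for all $y\in\cY$, $\lim_kp_y\alpha_k(y)/\alpha_k=1$.
\end{assumption}

This holds in the synchronous case, where $I_k=\cY$ and $\alpha_k(y)=\alpha_k$. By the law of large numbers, it also holds with
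$\alpha_k=1/(k+1)$ when each entry of the table is the average of its past estimates, that is when
$\alpha_k(y)=(1+\sum_{i<k}\indiq_{\{y\in I_i\}})^{-1}$. Some balance between the entries is needed even with one player, see
Bertsekas-Tsitsiklis \cite[Example 5.12]{bt} and Chen \cite{c}.

\begin{assumption}\label{noise}
Conditionally on $\cF_k$, the variables $G_k(y)$, $y\in\cY$, are independent and have densities bounded by $C_0$.
For each non-empty open interval $J$, there is a constant $m_J>0$ such that $\PP(G_k(y)\in J|\cF_k)\geq m_J$ for all $k$ and $y$.
\end{assumption}

\begin{rk}\label{when}
Up to increasing $C_0$, Assumption \ref{noise} holds in the two following cases.

(i) One uses Monte-Carlo self-play, and each law $\rho(z,s',\cdot)$ has a bounded density and has support $\rr$.

(ii) The game is arbitrary, and one adds independent centered Gaussian variables, with any fixed positive variance,
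to the exact evaluations or to the Monte-Carlo returns.
\end{rk}

Indeed, in both cases $G_k(y)=U+U'$, where $U'$ is bounded in $L^2$ and where, given $U'$, the law of $U$ is a mixture of finitely many
fixed laws with bounded density and support $\rr$. In (i), $U$ is the first reward.

\subsection{Main results}

\begin{thm}\label{main}
Consider any game and any $\gamma\in[0,1)$. Under Assumptions \ref{rates} and \ref{noise}, Algorithm 1 satisfies $\lim_kx_k=x^*$ a.s.
\end{thm}

By Theorem \ref{known}-(ii), the strategies of both players are then asymptotically optimal. For small discount factors, no noise is required.

\begin{thm}\label{half}
Consider any game with $\gamma\in[0,1/2]$. Under Assumption \ref{rates}, Algorithm 1 satisfies $\lim_kx_k=x^*$ a.s.
\end{thm}

The next result shows that the bound $1/2$ is optimal, and that full support cannot be removed from Assumption \ref{noise}.

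\begin{prop}\label{ce}
For each $\gamma\in(1/2,1)$, there are a game, a rule for selecting greedy profiles, and $\delta>0$ with the following property.
Take $\cY=I_k=\cS$ and deterministic rates $\alpha_k(y)=\alpha_k$ such that
\begin{equation}\label{slow}
0<\alpha_k\leq\delta\qquad\hbox{and}\qquad|\alpha_k/\alpha_{k+1}-1|\leq\delta\qquad\hbox{for all $k\geq0$}.
\end{equation}
Assume that either

(i) $|G_k-V_{\pi_k}|\leq\delta$ for all $k\geq 0$, or

(ii) one uses Monte-Carlo self-play, possibly after adding to each reward an independent centered noise bounded by $(1-\gamma)\delta$.

\noindent Then for all $x_0$ in a non-empty open set, a.s., $|x_k-V^*|\geq1/4$ for all $k\geq0$, and $V_{\pi_k}$ has no limit.
\end{prop}

Condition \eqref{slow} is met by $\alpha_k=(k+k_0)^{-\omega}$ with $\omega\in(0,1]$ and $k_0$ large, and by all small constant rates.
The selection rule plays a role only in case of an exact tie.

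\begin{rk}\label{third}
Undamped naive policy iteration converges in all games if $\gamma<1/3$, by a classical estimate. For each $\gamma>1/3$, it cycles in
some game with two states.
\end{rk}

\section{A contraction estimate and the case $\gamma\leq1/2$}\label{scontr}

The mean field of Algorithm 1 is the set-valued map
$$
\Psi(x)={\rm conv}\{x_\pi-x:\pi\in\cG(x)\}.
$$

\begin{lem}\label{contr}
Set $\kappa=\frac{2\gamma^2}{1-\gamma}(1-\frac1{2d})$. If $t\mapsto x(t)$ is locally Lipschitz and $\dot x(t)\in\Psi(x(t))$ for a.e. $t$, then
$$
|\Phi(x(t))|\leq e^{-(1-\kappa)(t-t_0)}|\Phi(x(t_0))|\qquad\hbox{for all $t\geq t_0$}.
$$
\end{lem}

Observe that $\kappa<1$ when $\gamma\leq1/2$.

\begin{proof}
Write $f(t)=\Phi(x(t))$, and fix $t$ such that $\dot x\in\Psi(x)$ and such that Theorem \ref{known}-(iii) applies.
There is a random profile $\pi$, taking finitely many values in $\cG(x)$, such that $\dot x=\E[x_\pi-x]$. We put $u=K_\pi(x_\pi-x)$.
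By \eqref{newton}, we have $x_\pi-x=-f+u$ and $|u|\leq B$, where $B=\gamma|f|/(1-\gamma)$. Hence $\dot x=-f+\E[u]$ and
$\dot x-(x_\pi-x)=\E[u]-u$. For each value of $\pi$, Theorem \ref{known}-(iii) gives
$$
\dot f=\dot x-K_\pi\dot x=-f+\E[u]-u-K_\pi(\E[u]-u).
$$
Taking expectations, we find $|\dot f+f|\leq\gamma\,\E|u-\E[u]|$.

\vip
We split the probability space into $2d$ events $E_{y,\pm}$, with probabilities $q_{y,\pm}$, in such a way that
$|u-\E[u]|=\pm(u(y)-\E[u(y)])$ on $E_{y,\pm}$. Then
$$
\E|u-\E[u]|=\sum_{y,\pm}\pm\E\big[u(y)(\indiq_{E_{y,\pm}}-q_{y,\pm})\big]\leq2B\sum_{y,\pm}q_{y,\pm}(1-q_{y,\pm})\leq2B\Big(1-\frac1{2d}\Big).
$$
Thus $|\dot f+f|\leq\kappa|f|$ a.e., and Gronwall's lemma applied to $e^t|f(t)|$ ends the proof.
\end{proof}

We need the following standard lemma, proved in Appendix \ref{app}.

\begin{lem}\label{bounded}
Under Assumption \ref{rates}, $\sup_k|x_k|<\infty$ a.s.
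\end{lem}

We also use a result of Bena\"im-Hofbauer-Sorin \cite[Proposition 1.3, Lemma 3.5 and Theorem 3.6]{bhs}.

\begin{thm}\label{bhs}
Let $\Psi$ be a set-valued map on $\rr^d$ with closed graph, non-empty compact convex values and at most linear growth.
Let $\alpha_k>0$ satisfy $\alpha_k\to0$ and $\sum_k\alpha_k=\infty$. Let $(x_k)$ be a bounded sequence such that
$x_{k+1}-x_k\in\alpha_k(\Psi(x_k)+e_k)+w_k$, where $e_k\to0$ and $\sum_kw_k$ converges. Let $\Omega_\infty$ be the set of its limit points.
Then each point of $\Omega_\infty$ is the value at $t=0$ of a locally Lipschitz solution $x:\rr\to\Omega_\infty$ to $\dot x\in\Psi(x)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{half}]
The set of profiles is compact, $\cG$ has a closed graph and $\pi\mapsto x_\pi$ is continuous, so that our map $\Psi$ is as in
Theorem \ref{bhs}. By \eqref{algo},
$$
x_{k+1}(y)-x_k(y)=p_y\alpha_k(y)\big(x_{\pi_k}(y)-x_k(y)\big)+w_k(y),
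$$
where $\E[w_k(y)|\cF_k]=0$ and $\E[w_k(y)^2|\cF_k]\leq2\alpha_k(y)^2(C_0+|x_k|^2)$. By Lemma \ref{bounded} and Assumption \ref{rates},
these conditional variances are a.s. summable, so that $\sum_kw_k$ a.s. converges. Since also $p_y\alpha_k(y)/\alpha_k\to1$,
Theorem \ref{bhs} a.s. applies. By Lemma \ref{contr}, each $\bar x\in\Omega_\infty$ satisfies
$|\Phi(\bar x)|\leq e^{-(1-\kappa)t}\sup_{\Omega_\infty}|\Phi|$ for all $t>0$. As $\kappa<1$, we get $\Omega_\infty=\{x^*\}$.
\end{proof}

\section{A compact class of semialgebraic maps}\label{ssa}

We use the following classical facts, see van den Dries \cite{vdd}. Sets defined by first order formulas from semialgebraic data
are semialgebraic. Semialgebraic sets admit cell decompositions, and those with empty interior lie in the zero set of a non-zero polynomial.
A semialgebraic family of non-empty sets has a semialgebraic selection. A semialgebraic function of one variable is $C^1$ and monotone
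near $+\infty$.

\vip

Fix an integer $D\geq1$. Let $\cC$ be the set of maps $F:\rr^d\to\rr^d$ such that

\vip
\noindent $\bullet$ $F(0)=0$ and $\Id-F$ is $\gamma$-Lipschitz;

\noindent $\bullet$ for each coordinate $f$ of $F$, there is a non-zero real polynomial $W$ in $d+1$ variables, of degree at most $D$,
such that $W(x,f(x))=0$ for all $x\in\rr^d$.

\vip
We endow $\cC$ with the topology of locally uniform convergence. Each $F\in\cC$ is $2$-Lipschitz, and is onto by Banach's fixed point theorem.
At each point of differentiability, $DF(x)$ has an inverse, of norm at most $1/(1-\gamma)$. For $x\in\rr^d$, the {\it recentered map}
$F_x=F(x+\cdot)-F(x)$ also belongs to $\cC$.

\begin{lem}\label{class}
(i) The set $\cC$ is compact, and its elements are semialgebraic.

(ii) If $F^i\to F$ in $\cC$, then $DF^i\to DF$ in $L^1_{loc}(\rr^d)$.
\end{lem}

\begin{proof}
Compactness follows from the Arzel\`a-Ascoli theorem, once the polynomials are normalized to lie on the unit sphere of the space of
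polynomials of degree at most $D$. Next, take $f$ and $W$ as above, and a cell decomposition of $\rr^{d+1}$ adapted to $\{W=0\}$.
This set has empty interior. Above each open cell of $\rr^d$, it is therefore a finite union of disjoint graphs of continuous semialgebraic
functions. By connectedness, $f$ coincides on the cell with one of them. The union of the open cells being dense, the graph of $f$ is the
closure of a semialgebraic set. This shows (i).

\vip
For (ii), we fix a coordinate of the maps, with associated polynomials $W_i$, and a coordinate direction. For almost every line $\Delta$
with this direction, no $W_i$ vanishes identically on $\Delta\times\rr$. Let $f_i,f:\rr\to\rr$ be the restrictions to such a line of the
chosen coordinate of $F^i$ and $F$. By Fubini's theorem and dominated convergence, it suffices to show that $f_i'\to f'$ in $L^1_{loc}(\rr)$.

\vip
Fix $\lambda\in\rr$. The polynomial $t\mapsto W_i(t,\lambda t+u)$ is non-zero except for finitely many $u$. Hence
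$t\mapsto f_i(t)-\lambda t$ takes almost every value at most $D$ times. By Banach's indicatrix formula, for any compact interval $J$,
the integral $\int_J|f_i'-\lambda|$ is at most $D$ times the oscillation of this function on $J$. Since $f_i\to f$ uniformly on $J$,
$$
\limsup_i\int_J|f_i'-\lambda|\leq D\int_J|f'-\lambda|,\qquad\hbox{whence}\qquad\limsup_i\int_J|f_i'-f'|\leq(D+1)\int_J|f'-\lambda|.
$$
We now cut a given compact interval into $n$ equal pieces $J$, take for $\lambda$ the mean of $f'$ on each piece, and sum.
The right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

For $F\in\cC$, we introduce the set of directions in which $F$ is affine,
$$
L(F)=\{w\in\rr^d:F(x+tw)=F(x)+tF(w)\hbox{ for all }x\in\rr^d,\ t\in\rr\}.
$$
It is a linear subspace, on which $F$ is linear, and $L(F_x)=L(F)$ for all $x$. For each $n$, the set $\{F\in\cC:\dim L(F)\geq n\}$ is closed,
as one sees by extracting a convergent sequence of orthonormal families. The following lemma will drive our induction.

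\begin{lem}\label{infinity}
Let $F\in\cC$ and $x_i\in\rr^d$ satisfy $\dist(x_i,L(F))\to\infty$ and $F_{x_i}\to\tilde F$. Then $\dim L(\tilde F)>\dim L(F)$.
\end{lem}

\begin{proof}
{\it Step 1.} Fix $h\in\rr^d$ and $\tau\in\rr$. For $x\neq0$, set $\hat x=x/|x|$ and
$$
\Delta(x)=F(x+h+\tau\hat x)-F(x+\tau\hat x)-F(x+h)+F(x).
$$
We show that $\Delta(x)\to0$ as $|x|\to\infty$. Otherwise, the semialgebraic set $\{|\Delta|\geq\e\}$ is unbounded for some $\e>0$.
It then contains a semialgebraic curve $x(t)$, defined for $t$ large, with $|x(t)|=t$. The bounded semialgebraic function $x(t)/t$ has a limit.
Each coordinate of $x'(t)$ has a limit in $[-\infty,\infty]$, necessarily equal to that of the same coordinate of $x(t)/t$.
Thus $x(t+\tau)=x(t)+\tau x(t)/t+o(1)$. Setting $f(t)=F(x(t)+h)-F(x(t))$ and using that $F$ is Lipschitz, we get
$$
\Delta(x(t))=f(t+\tau)-f(t)+o(1).
$$
But $f$ is bounded and semialgebraic, so that it converges. Hence $\Delta(x(t))\to0$, a contradiction.

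\vip
{\it Step 2.} Clearly, $L(F)\subset L(\tilde F)$. Since $F_{x+w}=F_x$ for $w\in L(F)$, we may assume that all the $x_i$ lie in a fixed
complement of $L(F)$, and that $\hat x_i$ converges to some $w$. Then $w\notin L(F)$. Step 1 gives
$\tilde F(h+\tau w)=\tilde F(h)+\tilde F(\tau w)$ for all $h$ and $\tau$. In particular, the continuous map $\tau\mapsto\tilde F(\tau w)$
is additive, hence linear. Thus $w\in L(\tilde F)$.
\end{proof}

\section{A general result on random walks}\label{swalk}

In this section, we fix $K>0$, $M\geq1$, $\theta\in(0,1)$ and a function $m:\nn\times\rr^d\to(0,1]$.
Consider an $\rr^d$-valued sequence $X_0=0,X_1,\dots,X_N$, adapted to a filtration $(\cH_j)$. We call it an {\it admissible walk of length $N$}
if a.s., for all $0\leq i<j\leq N$, all Borel sets $A$ and all $u\in\rr^d$,
\begin{align}
&\E[|X_{i+1}-X_i|^2|\cH_i]\leq M,\label{w1}\\
&\PP(X_j-X_i\in A|\cH_i)\leq M\Leb(A)+M\theta^{j-i},\label{w2}\\
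&\PP(|X_j-X_i-u|\leq1|\cH_i)\geq m(j-i,u)\qquad\hbox{if $j-i\geq d$}.\label{w3}
\end{align}
By Minkowski's inequality, $\E|X_j|^2\leq Mj^2$. We will repeatedly use that the shifted walk $(X_{i+j}-X_i)_j$ is a.s. admissible
under $\PP(\cdot|\cH_i)$.

\vip

Let $\cK=\cC\times\{c\in\rr^d:|c|\leq K\}$, which is compact. For $(F,c)\in\cK$, we define the Newton field
$$
v_{F,c}(x)=DF(x)^{-1}c\quad\hbox{if $F$ is differentiable at $x$},\qquad v_{F,c}(x)=0\quad\hbox{otherwise}.
$$
It is bounded by $K/(1-\gamma)$, and $v_{F_x,c}=v_{F,c}(x+\cdot)$. The {\it defect} of an admissible walk measures how far its drift is
from this field:
$$
\cD(F,c)=\sum_{j<N}\E[\beta_j],\qquad\hbox{where}\qquad\beta_j=\big|\E[X_{j+1}-X_j|\cH_j]-v_{F,c}(X_j)\big|.
$$
The next result says that if the defect is small, then $F(X_j)$ moves with mean velocity close to $c$, as if $F$ were linear.

\begin{prop}\label{gprop}
For each $\eta>0$, there is $\Lambda>0$ such that for all $(F,c)\in\cK$, all $N\geq1$ and all admissible walks of length $N$,
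\begin{equation}\label{good}
\big|\E[F(X_N)]-Nc\big|\leq\eta N+\Lambda\big(1+\cD(F,c)\big).
\end{equation}
\end{prop}

\begin{proof}
We call a subset of $\cK$ {\it good} if the statement holds when $(F,c)$ is restricted to this subset. For $0\leq n\leq d$, let
$\cK_n=\{(F,c)\in\cK:\dim L(F)\geq n\}$. This set is compact and is stable by recentering $F$. We will show by downward induction that
each $\cK_n$ is good.

\vip
{\it Step 1.} Let $\cK'$ be good and let $\eta>0$. We show that there are $N\geq d$, $\Lambda>0$ and an open subset $U\supset\cK'$ of $\cK$
such that for all $(F,c)\in U$ and all admissible walks of this length $N$,
\begin{equation}\label{open}
\big|\E[F(X_N)]-Nc\big|\leq\eta N+\Lambda\cD(F,c).
\end{equation}

Let $\Lambda$ be such that \eqref{good} holds on $\cK'$ with $\eta/2$. Put $K_1=2K/(1-\gamma)$ and $K_2=K_1M/(1-\theta)$, and choose $N\geq d$
such that $1+\Lambda(2+K_2)\leq\eta N/2$. Fix $(F,c)\in\cK'$. For $(\tilde F,\tilde c)\in\cK$, the function $h=|v_{F,c}-v_{\tilde F,\tilde c}|$
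is bounded by $K_1$. For any $R>0$, with $B_R=\{|x|\leq R\}$, we deduce from \eqref{w1} and \eqref{w2} that
\begin{gather*}
\big|\E[\tilde F(X_N)]-\E[F(X_N)]\big|\leq\sup_{B_R}|\tilde F-F|+\frac{4MN^2}R,\\
\big|\cD(F,c)-\cD(\tilde F,\tilde c)\big|\leq\sum_{j<N}\E[h(X_j)]\leq K_2+NM\int_{B_R}h+\frac{K_1MN^3}{R^2}.
\end{gather*}
By Lemma \ref{class}-(ii), $\int_{B_R}h\to0$ as $(\tilde F,\tilde c)\to(F,c)$. Choosing $R$ large, we find a neighborhood of $(F,c)$ on which,
for all admissible walks of length $N$,
$$
\big|\E[\tilde F(X_N)]-N\tilde c\big|\leq1+\big|\E[F(X_N)]-Nc\big|\qquad\hbox{and}\qquad\cD(F,c)\leq\cD(\tilde F,\tilde c)+K_2+1.
$$
By our choice of $N$, \eqref{open} holds on this neighborhood. We take for $U$ the union of these neighborhoods.

\vip
{\it Step 2.} We show that if each singleton of $\cK_n$ is good, then $\cK_n$ is good.

\vip
Fix $\eta>0$. By Step 1 and compactness, $\cK_n$ is covered by finitely many open sets $U_l$, on each of which \eqref{open} holds with some
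$N_l$ and $\Lambda_l$. Let $N_*=\max_lN_l$ and $\Lambda_*=\max_l\Lambda_l$. Take $(F,c)\in\cK_n$ and an admissible walk of length $N$.
We define stopping times by $\tau_0=0$ and $\tau_{i+1}=\tau_i+N_l$, where $l$ is the first index such that $(F_{X_{\tau_i}},c)\in U_l$.
We stop at the last of these times, say $\tau$, that does not exceed $N$. On the $\cH_t$-measurable event where a block of type $l$ starts
at time $t\leq N-N_l$, we apply \eqref{open} to $F_{X_t}$ and to the shifted walk:
$$
\big|\E[F(X_{t+N_l})-F(X_t)|\cH_t]-N_lc\big|\leq\eta N_l+\Lambda_*\sum_{j=t}^{t+N_l-1}\E[\beta_j|\cH_t].
$$
Summing over $t$ and $l$ gives $|\E[F(X_\tau)-\tau c]|\leq\eta N+\Lambda_*\cD(F,c)$. Since $N-\tau<N_*$, replacing $\tau$ by $N$ costs at most
$N_*(2\sqrt M+K)$ by \eqref{w1}. This proves \eqref{good} on $\cK_n$.

\vip
{\it Step 3.} We show that $\{(F,c)\}$ is good if $c=F(w)$ for some $w\in L(F)$.

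\vip
In this case $v_{F,c}=w$ a.e. By \eqref{w2},
$$
\sum_{j<N}\E\big|\E[X_{j+1}-X_j|\cH_j]-w\big|\leq\cD(F,c)+\frac{M|w|}{1-\theta}.
$$
By \eqref{w1}, the martingale part of $X_N$ has $L^2$ norm at most $\sqrt{dMN}$. Since $F(X_N)-Nc=F(X_N-Nw)$, we get
$$
\big|\E[F(X_N)]-Nc\big|\leq2\,\E|X_N-Nw|\leq2\sqrt{dMN}+2\cD(F,c)+\frac{2M|w|}{1-\theta},
$$
and it suffices to note that $2\sqrt{dMN}\leq\eta N+dM/\eta$.

\vip
{\it Step 4.} We now assume that $n<d$ and that $\cK_{n+1}$ is good. We fix $(F,c)\in\cK$ such that $L=L(F)$ has dimension $n$ and $c\notin F(L)$,
and we show that $\{(F,c)\}$ is good. The point is that the walk behaves well far from $L$, and spends little time near $L$.

\vip
Let $\ell$ be a linear form vanishing on the subspace $F(L)$, with $\ell(c)=1$, and let $\|\ell\|$ be its norm. The function $\varphi=\ell\circ F$
is Lipschitz with constant $A=2\|\ell\|$, vanishes at $0$ and is invariant under translations by $L$. It is not bounded above, because $F$ is onto.

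\vip
Fix $\eta\in(0,1/\|\ell\|]$, and let $N_0$, $\Lambda_0$ and $U$ be given by Step 1 for $\cK_{n+1}$. By Lemma \ref{infinity} and the compactness of $\cC$,
there is $R>0$ such that $(F_x,c)\in U$ for all $x$ outside the tube
$$
\Sigma=\{x\in\rr^d:\dist(x,L)\leq R\}.
$$
We have $\varphi\leq h$ on $\Sigma$, where $h=AR$. We choose $u\in\rr^d$ with $\varphi(u)\geq h+1+A(R+1)$, so that
\begin{equation}\label{jump}
x\in\Sigma\quad\hbox{and}\quad|x'-x-u|\leq1\qquad\hbox{imply}\qquad\varphi(x')\geq h+1.
\end{equation}

Consider an admissible walk of length $N$, and let $i_*=\lfloor N/N_0\rfloor$. We write $Y_i=X_{iN_0}$, $\E_i=\E[\cdot|\cH_{iN_0}]$ and
$\cD_i=\sum_{iN_0\leq j<(i+1)N_0}\E_i[\beta_j]$. Until the end of this step, $C$ denotes constants that depend neither on the walk, nor on $N$,
nor on the parameter $\lambda$ introduced below. For $i<i_*$, using \eqref{open} if $Y_i\notin\Sigma$ and \eqref{w1} if $Y_i\in\Sigma$, we find
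\begin{equation}\label{block}
\big|\E_i[F(Y_{i+1})-F(Y_i)]-N_0c\big|\leq\eta N_0+\Lambda_0\cD_i+C\indiq_{\{Y_i\in\Sigma\}}.
\end{equation}
Since $\ell(c)=1$ and $\eta\|\ell\|\leq1$, this implies that
\begin{equation}\label{drift}
\E_i[\varphi(Y_{i+1})-\varphi(Y_i)]\geq-C\cD_i\qquad\hbox{on $\{Y_i\notin\Sigma\}$}.
\end{equation}

For $\lambda\in(0,1]$, let $g(t)=\lambda^{-1}(1-e^{-\lambda(t-h)})_+$. Then $0\leq g\leq1/\lambda$, $g=0$ on $(-\infty,h]$ and $g\geq1/2$ on $[h+1,\infty)$.
For $t>h$, we have $0\leq g'(t)\leq1$ and
\begin{equation}\label{taylor}
g(t+\tau)\geq g(t)+g'(t)\tau-\lambda\tau^2/2\qquad\hbox{for all $\tau\in\rr$}.
\end{equation}
Indeed, this is Taylor's inequality when $t+\tau\geq h$. For $\tau\leq h-t$, the left-hand side is constant and the right-hand side is non-decreasing in $\tau$.

\vip
Put $\psi=g\circ\varphi$ and $q=m(N_0,u)/2$. We claim that for all $i<i_*$,
\begin{equation}\label{visits}
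\E_i[\psi(Y_{i+1})]-\psi(Y_i)\geq q\indiq_{\{Y_i\in\Sigma\}}-C\cD_i-C\lambda.
\end{equation}
If $\varphi(Y_i)>h$, then $Y_i\notin\Sigma$, and \eqref{visits} follows from \eqref{taylor}, \eqref{drift} and \eqref{w1}.
If $\varphi(Y_i)\leq h$, then $\psi(Y_i)=0$, so that the left-hand side is non-negative. If moreover $Y_i\in\Sigma$, it is at least $q$, by \eqref{w3} and \eqref{jump}.

\vip
Summing \eqref{visits} over $i$, we obtain
$$
\sum_{i<i_*}\PP(Y_i\in\Sigma)\leq C\Big(\frac1\lambda+\lambda N+\cD(F,c)\Big).
$$
We finally sum \eqref{block} and bound the last $N-i_*N_0$ increments by \eqref{w1}. This gives
$$
\big|\E[F(X_N)]-Nc\big|\leq\eta N+C\Big(\frac1\lambda+\lambda N+\cD(F,c)\Big).
$$
Choosing $\lambda$ such that $C\lambda\leq\eta$, we get \eqref{good} with $2\eta$ in place of $\eta$. As $\eta$ is arbitrarily small, $\{(F,c)\}$ is good.

\vip
{\it Conclusion.} If $(F,c)\in\cK_d$, then $F(L(F))=\rr^d$. Hence $\cK_d$ is good by Steps 3 and 2. If $\cK_{n+1}$ is good, then each singleton of $\cK_n$
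is good by Steps 3 and 4, so that $\cK_n$ is good by Step 2. Thus $\cK_0=\cK$ is good.
\end{proof}

\section{Convergence for all discount factors}\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
The value of a matrix game is a semialgebraic function of its entries. The graph of each coordinate of $\Phi$ is therefore semialgebraic,
and it has empty interior, so that it lies in the zero set of a non-zero polynomial. Let $D$ bound the degrees of these polynomials.
For all $x\in\rr^d$ and $\alpha>0$, the map $(\Phi(x+\alpha\,\cdot)-\Phi(x))/\alpha$ then belongs to $\cC$.

\vip
We fix $R>0$ and $\eta>0$. By Lemma \ref{bounded} and Theorem \ref{known}-(i), it suffices to prove that
\begin{equation}\label{goal}
\limsup_k|\Phi(x_k)|\leq3\eta\qquad\hbox{a.s. on $\{\sup\nolimits_k|x_k|\leq R\}$}.
\end{equation}
We put $p=\min_yp_y$ and $K=1+\sup_{|x|\leq R}|\Phi(x)|$.

\vip
{\it Step 1.} We first localize. For $\delta\in(0,1/2]$ and $k_0\geq0$, let
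$$
\sigma=\inf\Big\{k\geq k_0:|x_k|>R\ \hbox{ or }\ \max_y|p_y\alpha_k(y)-\alpha_k|>\delta\alpha_k\Big\}.
$$
We set $\bar\alpha_k(y)=\alpha_k(y)$ if $k<\sigma$ and $\bar\alpha_k(y)=\alpha_k/p_y$ otherwise. We define $\bar x_{k_0}=x_{k_0}$ and, for $k\geq k_0$,
$$
\bar x_{k+1}(y)=\bar x_k(y)+\bar\alpha_k(y)\indiq_{\{y\in I_k\}}\big(G_k(y)-x_k(y)\indiq_{\{k<\sigma\}}\big).
$$
Then $\bar x_k=x_k$ for $k_0\leq k\leq\sigma$. For all $k\geq k_0$, we have $\bar\alpha_k(y)\in[\alpha_k/2,2\alpha_k/p]$, whence
\begin{equation}\label{l2}
\E[|\bar x_{k+1}-\bar x_k|^2|\cF_k]\leq C\alpha_k^2,\qquad\hbox{with}\quad C=8(dC_0+R^2)/p^2.
\end{equation}

{\it Step 2.} Let $k\geq k_0$ and $N\geq1$ satisfy $\alpha_{k+N}\geq\alpha_k/2$. We set
$$
X_j=\frac{\bar x_{k+j}-\bar x_k}{\alpha_k}\qquad\hbox{and}\qquad\cH_j=\cF_{k+j},\qquad0\leq j\leq N.
$$
We show that this walk is admissible under $\PP(\cdot|\cF_k)$, with parameters $M,\theta,m$ that do not depend on $\delta$, $k_0$, $k$ or $N$.

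\vip
Condition \eqref{w1} follows from \eqref{l2}. Next, when $y\in I_{k+j}$, the increment $X_{j+1}(y)-X_j(y)$ has the form $\varrho\,(G_{k+j}(y)-t)$, where
$\varrho\in[1/4,2/p]$ and $t\in[-R,R]$ are $\cH_j$-measurable. By Assumption \ref{noise}, given $\cH_j$ and $I_{k+j}$, these increments are independent
and have densities bounded by $4C_0$.

\vip
To check \eqref{w2}, fix $i<j$, some sets $J_i,\dots,J_{j-1}$ whose union is $\cY$, and a box $A=\prod_yA_y$. On the event where $I_{k+l}=J_l$ for all $i\leq l<j$,
we have $X_j(y)=X_{l(y)+1}(y)$, where $l(y)$ is the last $l$ such that $y\in J_l$. Conditioning successively on $\cH_{j-1},\dots,\cH_i$, we find
$$
\PP\big(I_{k+l}=J_l\hbox{ for all }i\leq l<j,\ X_j-X_i\in A\,\big|\,\cH_i\big)\leq(4C_0)^d\Leb(A)\prod_{l=i}^{j-1}\PP(I_0=J_l).
$$
This extends from boxes to Borel sets. The probability that $I_{k+i},\dots,I_{k+j-1}$ do not cover $\cY$ is at most $d(1-p)^{j-i}$. Summing over
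$J_i,\dots,J_{j-1}$, we get \eqref{w2} with $\theta=1-p/2$ and any $M\geq\max\{d,(4C_0)^d\}$.

\vip
To check \eqref{w3}, write $\cY=\{y_1,\dots,y_d\}$, and fix $u\in\rr^d$ and $j\geq i+d$. Consider the event on which $y_l\in I_{k+i+l-1}$ for $l=1,\dots,d$,
and on which, at each of the steps $i,\dots,j-1$, each updated coordinate $y$ lands within distance $1$ of $X_i(y)+u(y)$. On this event, $|X_j-X_i-u|\leq1$.
At each step, the distance to be covered by a coordinate is at most $|u|+1$. The landing is thus achieved if the corresponding estimate falls in a certain interval
of length $p$, known from the past, whose center is bounded by $R+4(|u|+1)$. Each such interval contains one of finitely many fixed open intervals.
By Assumption \ref{noise}, its conditional probability is at least some $m_u>0$. Hence \eqref{w3} holds with $m(n,u)=(p\,m_u^d)^n$.

\vip
{\it Step 3.} We keep the notation of Step 2, work on $\{k<\sigma\}$, and estimate the defect of the walk with respect to the $\cF_k$-measurable pair
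$$
F=\frac{\Phi(x_k+\alpha_k\,\cdot)-\Phi(x_k)}{\alpha_k}\in\cC\qquad\hbox{and}\qquad c=-\Phi(x_k),\quad|c|\leq K.
$$
If $k+j<\sigma$ and $x_{k+j}\notin\cN$, then by \eqref{newton} and Theorem \ref{known}-(iv),
\begin{gather*}
\E[X_{j+1}(y)-X_j(y)|\cH_j]=-\frac{p_y\alpha_{k+j}(y)}{\alpha_k}\big(D\Phi(x_{k+j})^{-1}\Phi(x_{k+j})\big)(y),\\
v_{F,c}(X_j)=-D\Phi(x_{k+j})^{-1}\Phi(x_k).
\end{gather*}
Moreover, $|p_y\alpha_{k+j}(y)/\alpha_k-1|\leq\delta+1-\alpha_{k+N}/\alpha_k$ and $|\Phi(x_{k+j})-\Phi(x_k)|\leq2\alpha_k|X_j|$.
In all the other cases, $\beta_j$ is bounded by a constant. By \eqref{w2}, $\PP(\bar x_{k+j}\in\cN|\cF_k)\leq M\theta^j$, which is summable in $j$.
Consequently, there is a constant $C_1$, not depending on $\delta$, $k_0$, $k$ or $N$, such that the defect under $\PP(\cdot|\cF_k)$ satisfies
$$
\cD(F,c)\leq C_1+C_1N\Big(\delta+1-\frac{\alpha_{k+N}}{\alpha_k}+N\alpha_k+\PP(\sigma\leq k+N|\cF_k)\Big).
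$$

{\it Step 4.} Let $\Lambda$ be given by Proposition \ref{gprop}. We now fix $\delta$ such that $\Lambda C_1\delta\leq\eta$ and $N$ such that
$\Lambda(1+C_1)\leq\eta N$. These choices do not depend on $k_0$. We set
$$
k_i=k_0+iN,\qquad a_i=N\alpha_{k_i},\qquad f_i=\Phi(\bar x_{k_i}).
$$
We claim that for some constant $C_2$, on $\{k_i<\sigma\}$,
\begin{gather}
\big|\E[f_{i+1}|\cF_{k_i}]-(1-a_i)f_i\big|\leq3\eta a_i+\e_i,\label{key}\\
\hbox{where}\qquad\e_i=C_2\big(\alpha_{k_i}-\alpha_{k_{i+1}}+\alpha_{k_i}^2+\PP(k_i<\sigma\leq k_{i+1}|\cF_{k_i})\big).\notag
\end{gather}
If $\alpha_{k_{i+1}}\geq\alpha_{k_i}/2$, this is \eqref{good} multiplied by $\alpha_{k_i}$, combined with Step 3. Otherwise, the left-hand side of \eqref{key}
is at most a constant times $\alpha_{k_i}$ by \eqref{l2}, and $\alpha_{k_i}\leq2(\alpha_{k_i}-\alpha_{k_{i+1}})$.

\vip
{\it Step 5.} We have $\sum_i\E[\e_i]<\infty$, so that $\sum_i\e_i<\infty$ a.s. Since $(\alpha_k)$ is non-increasing, $\sum_ia_i=\infty$. By \eqref{l2},
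the martingale increments $w_i=f_{i+1}-\E[f_{i+1}|\cF_{k_i}]$ satisfy $\sum_i\E|w_i|^2<\infty$. Hence $t_i=\sum_{l\geq i}w_l$ is a.s. well defined and tends to $0$.
On $\{\sigma=\infty\}$, for $i$ so large that $a_i\leq1$, \eqref{key} gives
$$
|f_{i+1}+t_{i+1}|\leq(1-a_i)|f_i+t_i|+a_i(3\eta+|t_i|)+\e_i.
$$
It follows that $\limsup_i|f_i|\leq3\eta$. By \eqref{l2} again, $\bar x_{k+1}-\bar x_k\to0$ a.s. Thus $\limsup_k|\Phi(x_k)|\leq3\eta$ a.s. on $\{\sigma=\infty\}$,
for each $k_0$. By Assumption \ref{rates}, a.s. on $\{\sup_k|x_k|\leq R\}$, there is $k_0$ for which $\sigma=\infty$. This proves \eqref{goal}.
\end{proof}

\section{Counter-examples}\label{sce}

\begin{proof}[Proof of Proposition \ref{ce}]
{\it Step 1.} We first build the game. Since $\gamma>1/2$, we can choose $a\in(1/\gamma,1/(1-\gamma))$, and then an integer $n\geq3$ such that
$b=a/(n-1)$ satisfies $1+b<\gamma a$. For $\e>0$, we set
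$$
a_\pm=a\mp\e,\qquad\sigma_\pm=1-\frac1{a_\pm},\qquad\tau_\pm=\frac{1+b}{a_\pm}.
$$
We fix $\e$ so small that
\begin{equation}\label{param}
0<\sigma_+<\sigma_-<\gamma,\qquad0<\tau_-<\tau_+<\gamma,\qquad\min\{\gamma/2,\tau_-\}(b-4\e)>2\e.
\end{equation}
The states are $s_i$ and $\bar s_i$, for $i\in\zz/n\zz$, and an absorbing state $o$ with reward $0$. At $s_i$, Max picks an {\it option} $j\in\zz/n\zz$
and Min picks a {\it reply}, as follows.

\vip
\noindent $\bullet$ Option $i$, reply $\pm$: with probability $\sigma_\pm/\gamma$, stay at $s_i$ with reward $(1-\gamma)a_\pm$; otherwise go to $o$ with reward $a_\pm$.

\noindent $\bullet$ Option $i$, reply $0$: go to $s_{i-1}$ or to $\bar s_i$, with probability $1/2$ each, with reward $1$.

\noindent $\bullet$ Option $j\neq i$, reply $\pm$: with probability $\tau_\pm/\gamma$, go to $\bar s_j$ with reward $\gamma a_\pm-b$; otherwise go to $o$ with reward $-b$.

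\vip
To fit Setting \ref{set}, an action of Min is a list of replies, one for each option. The rules at $\bar s_i$ are obtained by exchanging the two players,
exchanging $s_j$ with $\bar s_j$ for all $j$, and changing the sign of the rewards. The mean reward is always $1$ at $s_i$ and $-1$ at $\bar s_i$.

\vip
We select greedy profiles by backward induction: each option is given a best reply, with priority to $+$ in case of a tie, and an option which is best against
these replies is played. This is a pure saddle point of the matrix game.

\vip
{\it Step 2.} For $i\in\zz/n\zz$, let $\langle i\rangle$ be its representative in $\{0,\dots,n-1\}$. We introduce
$$
\xi_k(i)=\frac{x_k(s_i)-x_k(o)}{\alpha_k}\qquad\hbox{and}\qquad\zeta_k(i)=\frac{x_k(o)-x_k(\bar s_i)}{\alpha_k},
$$
and the property
\begin{equation}\label{trap}
\max\big\{|\xi_k(i)-b\langle i-k\rangle|,\ |\zeta_k(i)-b\langle i-k\rangle|\big\}\leq2\e-\frac{\e}{n}\langle i-k\rangle\qquad\hbox{for all $i$}.
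\end{equation}
For $k=0$, it holds on a non-empty open set of initial tables. Here we assume \eqref{trap} for some $k$, read modulo $n$ when used as an index, and we identify $\pi_k$.

\vip
Each entry of $\Gamma_{s_i}(x_k)$ equals $1+\gamma x_k(o)$ plus $\alpha_k$ times a {\it score}. In the three cases listed in Step 1, the scores are respectively
$$
\sigma_\pm\xi_k(i),\qquad\frac\gamma2\big(\xi_k(i-1)-\zeta_k(i)\big),\qquad-\tau_\pm\zeta_k(j).
$$
An option $j\notin\{i,k\}$ has $\zeta_k(j)\geq b-2\e$, so that its scores are below $-2\e$ by \eqref{param}.

\vip
If $i=k$, the scores of option $i$ are $\sigma_\pm\xi_k(k)\in[-2\e,2\e]$ and a third one, which is at least $\gamma(a-4\e)/2>2\e$. Hence Max plays option $k$.
As $\sigma_+<\sigma_-$, Min replies $+$ if $\xi_k(k)\geq0$ and $-$ otherwise.

\vip
If $i\neq k$, then $\langle i-1-k\rangle=\langle i-k\rangle-1$, so that reply $0$ to option $i$ has a score at most $-\gamma(b-4\e)/2<-2\e$. The scores of option $k$ lie in
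$[-2\e,2\e]$. Hence Max again plays option $k$. As $\tau_+>\tau_-$, Min replies $+$ if $\zeta_k(k)\geq0$ and $-$ otherwise.

\vip
The situation at the states $\bar s_i$ is symmetric, with $\xi$ and $\zeta$ exchanged.

\vip
{\it Step 3.} Still assuming \eqref{trap}, we compute the returns of $\pi_k$. We use the convention that ${\rm sg}(0)=1$. A play started from $s_k$ stays there for
some number $t$ of stages and then goes to $o$. Its return is $(1-\gamma^t)a_\pm+\gamma^ta_\pm=a_\pm$, where $\pm$ is the sign of $\xi_k(k)$. In the same way,
the return from $\bar s_k$ is $-a_\pm$, where $\pm$ is the sign of $\zeta_k(k)$. From $s_i$ with $i\neq k$, the reply is also given by the sign of $\zeta_k(k)$.
The return is thus either $-b$ or $\gamma a_\pm-b-\gamma a_\pm=-b$. All these returns are deterministic, and
\begin{equation}\label{values}
V_{\pi_k}(s_k)=a-\e\,{\rm sg}(\xi_k(k)),\qquad V_{\pi_k}(s_i)=-b\quad\hbox{for $i\neq k$},\qquad V_{\pi_k}(o)=0.
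\end{equation}
The same formulas hold for $-V_{\pi_k}(\bar s_i)$, with $\zeta$ in place of $\xi$. In particular, $|G_k-V_{\pi_k}|\leq\delta$ a.s. in case (ii) as well as in case (i).

\vip
{\it Step 4.} We show that if $\delta$ is small enough, then \eqref{trap} at time $k$ implies \eqref{trap} at time $k+1$. By \eqref{algo},
$$
\xi_{k+1}(i)=\frac{\alpha_k}{\alpha_{k+1}}\big((1-\alpha_k)\xi_k(i)+G_k(s_i)-G_k(o)\big)=\xi_k(i)+V_{\pi_k}(s_i)+e_k(i).
$$
By \eqref{slow}, \eqref{trap} and Step 3, we have $|e_k(i)|\leq C\delta$ for all $\delta\leq1$, with $C$ depending only on $a$, $b$ and $\e$. We choose $\delta\leq1$ such that
$C\delta\leq\e/n$ and $\delta(a+2\e)\leq1/4$.

\vip
If $i\neq k$, then by \eqref{values}, the deviation $\xi_k(i)-b\langle i-k\rangle$ changes only by $e_k(i)$, while the right-hand side of \eqref{trap} increases by $\e/n$.
If $i=k$, then $b\langle i-k-1\rangle=a$ and $|\xi_k(k)|\leq2\e$, so that
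$$
|\xi_{k+1}(k)-a|\leq\big|\xi_k(k)-\e\,{\rm sg}(\xi_k(k))\big|+\frac\e n\leq\e+\frac\e n=2\e-\frac\e n(n-1).
$$
The same argument applies to $\zeta$.

\vip
{\it Conclusion.} If \eqref{trap} holds for $k=0$, it a.s. holds for all $k$. By \eqref{values}, $V_{\pi_k}(s_0)$ is then positive and at least $a-\e$ when $n$ divides $k$,
and equals $-b$ otherwise. Hence it has no limit. Moreover, $|x_k(s)-x_k(o)|\leq1/4$ for all $s$. Since the mean rewards are $1$ at $s_0$ and $-1$ at $\bar s_0$,
we find that $\Phi(x_k)(\bar s_0)-\Phi(x_k)(s_0)\geq1$. Thus $|\Phi(x_k)|\geq1/2$, and $|x_k-V^*|\geq1/4$ by Theorem \ref{known}-(i).
\end{proof}

\begin{proof}[Proof of Remark \ref{third}]
For $\pi\in\cG(x)$, we have
$$
(\Id-K_\pi)(x_\pi-x^*)=T_\pi x^*-x^*=(T_\pi x^*-T_\pi x)+(Tx-Tx^*).
$$
Hence $|x_\pi-x^*|\leq\frac{2\gamma}{1-\gamma}|x-x^*|$, which gives convergence when $\gamma<1/3$.

\vip
Consider next a game with two states. In each of them, Max either stays with reward $-1$, or lets Min choose between staying with reward $1$ and moving
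to the other state with reward $0$. Denoting by $s'$ the state other than $s$,
$$
Tx(s)=\max\big\{-1+\gamma x(s),\ \min\{1+\gamma x(s),\ \gamma x(s')\}\big\},
$$
so that $V^*=0$. If $\gamma(x(s)-x(s'))>1$, greedy players stay at $s$ with reward $-1$, and stay at $s'$ with reward $1$. When $\gamma>1/3$, the iteration therefore
alternates between the two tables $\pm(1,-1)/(1-\gamma)$.
\end{proof}

\appendix
\section{Proofs of some standard facts}\label{app}

Point (iii) of Theorem \ref{known} is an envelope theorem, see Milgrom-Segal \cite{ms}. In the terminology of Bolte-Pauwels \cite{bp}, it says that the matrices
$\Id-K_\pi$ form a conservative Jacobian of $\Phi$.

\begin{proof}[Proof of Theorem \ref{known}-(ii)-(iv)]
{\it Step 1.} If $\pi\in\cG(x)$, then $T_\pi x=Tx$. Hence $x_\pi-x=T_\pi x_\pi-T_\pi x-\Phi(x)=K_\pi(x_\pi-x)-\Phi(x)$, which is \eqref{newton}.
Next, define $T_\mu$ by replacing $\val\Gamma_s(x)$ by $\min_{\nu'}\mu_s^\top\Gamma_s(x)\nu'$ in the definition of $T$. This is the Bellman operator of the MDP
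that Min faces against $\mu$. It is $\gamma$-Lipschitz and $T_\mu x=Tx$. Its fixed point $x_\mu$ is thus within distance $|\Phi(x)|/(1-\gamma)$ of $x$, and so is $x^*$.
From state $s$, the strategy $\mu$ guarantees
$$
\min_{\nu'}\mu_s^\top\Gamma_s(x_\mu)\nu'\geq\val\Gamma_s(x)-|x_\mu-x|\geq V^*(s)-|x^*-x|-|x_\mu-x|.
$$
The case of $\nu$ is symmetric, and (ii) is proved.

\vip
{\it Step 2.} For (iii), it suffices to consider a matrix $A(t)$ whose entries are $1$-Lipschitz in $t$, to set $f(t)=\val A(t)$, and to show that for a.e. $t$,
$f'(t)=\mu^\top A'(t)\nu$ for all optimal pairs $(\mu,\nu)$ of $A(t)$. If $(\mu,\nu)$ is optimal at $t$ and $(\tilde\mu,\tilde\nu)$ is optimal at $\tilde t$, then
$$
\mu^\top\big(A(\tilde t)-A(t)\big)\tilde\nu\leq f(\tilde t)-f(t)\leq\tilde\mu^\top\big(A(\tilde t)-A(t)\big)\nu.
$$
Fix $\e>0$ and cover the set of pairs by finitely many sets $B$ of $\ell^1$-diameter at most $\e$. Let $E_B$ be the set of times $t$ at which $f$ and $A$ are differentiable
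and some optimal pair in $B$ satisfies $|f'(t)-\mu^\top A'(t)\nu|>\e$. For $t,\tilde t\in E_B$, with $(\mu,\nu)$ such a pair at $t$, the above inequalities give
$$
\big|f(\tilde t)-f(t)-\mu^\top(A(\tilde t)-A(t))\nu\big|\leq\e|\tilde t-t|.
$$
Hence no point of $E_B$ is a limit of other points of $E_B$, and $E_B$ is countable. Taking the union over $B$ and over rational $\e$, we obtain (iii).

\vip
{\it Step 3.} The set $\cN$ of the tables at which the conclusion of (iv) fails is semialgebraic, hence Borel. By Rademacher's theorem, $\Phi$ is differentiable a.e.
Applying (iii) to the lines parallel to the coordinate axes and using Fubini's theorem, we conclude that $\Leb(\cN)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounded}]
Fix $y\in\cY$, and set $\lambda_k=\alpha_k(y)\indiq_{\{y\in I_k\}}\in[0,1]$ and
$$
W_k=\sum_{i<k}\lambda_i\big(G_i(y)-x_{\pi_i}(y)\big).
$$
This martingale has a predictable quadratic variation bounded by $C_0\sum_i\alpha_i(y)^2$, which is a.s. finite. Hence $\sup_k|W_k|<\infty$ a.s.
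By \eqref{algo}, $U_k=x_k(y)-W_k$ satisfies
$$
U_{k+1}=(1-\lambda_k)U_k+\lambda_k\big(x_{\pi_k}(y)-W_k\big).
$$
By induction, $|U_k|\leq\max\{|x_0|,\ |r|/(1-\gamma)+\sup_i|W_i|\}$ for all $k\geq0$.
\end{proof}

\end{document}
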